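\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{Energy bounds for local excitations in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the cheapest connected cluster of $v$ flipped spins containing a given spin in the Gaussian Edwards-Anderson model. We prove that either arbitrarily large excitations of bounded energy exist, or the mean energy of this cluster is at most $v^{a_d+o(1)}$ for infinitely many $v$, where $a_d=(3d-1)/[2d(d+1)]$. The second alternative gives the Fisher-Huse value $1/3$ for $d=3$, and an exponent below $3/2$ in terms of linear size in every dimension. We also prove that these clusters cannot be lattice animals if their energy tends to zero, and that fixing the volume forces a hole at zero energy in their distribution.
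\end{abstract}

\section{Introduction}

The competing descriptions of the spin glass phase differ in the price they put on a large excitation of the ground state. In the mean field picture~\cite{MPV} this price can stay of order one at all sizes. In the droplet picture~\cite{FH} the cheapest excitation of size $\ell$ around a given spin is compact and costs $\ell^\theta$, and Fisher and Huse argued that $\theta\le(d-1)/2$.

Lamarcq, Bouchaud, Martin and M\'ezard~\cite{LBMM} tested this picture on minimum energy clusters (\textsc{mec}), the cheapest connected sets of exactly $v$ flipped spins containing a given spin. They wrote the mean energy as $v^{\theta_f/d_f}$, with $d_f$ the fractal dimension. Their $3d$ fits for $v\le33$ gave $\theta_f\simeq-0.13$ and $d_f\simeq2.1$. The clusters resembled lattice animals, and the energy distribution had a hole at zero. Later simulations treated a magnetic field~\cite{LBM}, two dimensions~\cite{BY} and mean field graphs~\cite{KP}, and the negative exponent has been attributed to corrections to scaling~\cite{Moore}. The closest rigorous work is that of Chatterjee~\cite{Ch}, who showed that some macroscopic set of spins, not necessarily connected, can be flipped at a vanishing cost per boundary bond. We know of no earlier rigorous upper bound on \textsc{mec} energies other than the trivial surface law $v^{(d-1)/d}$.

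Here we prove asymptotic bounds on the energy and geometry of \textsc{mec}. Our cheap clusters are built from rare droplets of very low energy, tied to the reference spin by thin lines. In high dimension a short line reaches so many candidates that the energy exponent stays bounded, while the Fisher-Huse bound grows linearly with $d$. We also show that two of the conclusions of Ref.~\cite{LBMM}, a negative exponent and the geometry of lattice animals, cannot both hold at large volume.

\section{Model and Methods}

We work on the periodic cubic lattice of $N=L^d$ sites, $d\ge2$, with
\[
H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j ,\qquad S_i=\pm1 ,
\]
and independent standard Gaussian couplings. Let $\pm\sigma$ be the ground state, and put $K_e=J_e\sigma_i\sigma_j$ for a bond $e=\langle ij\rangle$. Flipping a set $A$ costs
\[
\Delta(A)=2\sum_{e\in\partial A}K_e\ \ge0 ,
\]
where the \emph{surface} $\partial A$ is the set of bonds with exactly one end in $A$.

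A \emph{cluster} is a connected set of at most $N/2$ sites. The \textsc{mec} $A_v$ is the cheapest cluster of $v$ sites containing the origin, and $E_v$ is its energy. We also use $E^*_v=\min_{u\ge v}E_u$. The disorder averages are $\bar E_L(v)$ and $\bar E^*_L(v)$. Flipping a fixed, nearly cubic cluster gives $\bar E_L(v)\le Cv^{(d-1)/d}$. Positive constants $c,C$ may change from line to line, and never depend on $L$ or on the volumes.

Following Newman and Stein~\cite{NS}, consider the cheapest surface through a bond $e$. Its energy $F_e$ is the flexibility of $e$, up to normalization, and its smaller side $D_e$ is the \emph{critical droplet}. Both sides are connected, since otherwise the surface would split into two surfaces of positive energy.

We let $L\to\infty$ along any sequence on which $\bar E_L(v)$, $\bar E_L^*(v)$ and $P(|D_e|>v)$ converge for all $v$. Every sequence has such a subsequence. The first two limits are written $\bar E(v)$ and $\bar E^*(v)$. Critical droplets are called \emph{finite} if the third limit tends to zero as $v\to\infty$. This is expected in the droplet picture, but it is not known in general (see Ref.~\cite{NS26} for recent work).

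Our first tool turns information at zero energy into information on typical energies. Log-concavity after pinning a spin configuration has also been used in the Sherrington-Kirkpatrick model~\cite{AL}.

\begin{lemma}\label{hazard}
The weight $\rho(A)=\lim_{s\to0}P(\Delta(A)\le s)/s$ exists, and vanishes unless $A$ and its complement are connected. Let $G$ be the least energy in a fixed family $\mathcal F$ of clusters with distinct surfaces, and put $\rho(\mathcal F)=\sum_{A\in\mathcal F}\rho(A)$. Then $G$ has density $\rho(\mathcal F)$ at zero, and
\begin{equation}\label{exp}
P(G>s)\le e^{-s\rho(\mathcal F)} .
\end{equation}
If $P(G\le s)\ge\delta$, then $P(G>t)\le(1-\delta)^{t/s}$ for $t\ge s$, and the mean of $G$ is at most $2s/\delta$.
\end{lemma}

\begin{proof}
A configuration $\tau$ is a ground state exactly when $(J_{ij}\tau_i\tau_j)$ lies in the convex cone
\[
\mathcal C=\Big\{K:\ \sum_{e\in\partial A}K_e\ge0\ \text{ for all }A\Big\}.
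\]
For each $\tau$ this vector is standard Gaussian. Hence $K$ is a standard Gaussian vector conditioned on $\mathcal C$. In particular, at fixed $L$, one surface has energy at most $s$ with probability $O(s)$, and two distinct surfaces both do so with probability $O(s^2)$.

The set of pairs $(K,s)$ with $K\in\mathcal C$ and $G\ge s$ is convex. Marginals of log-concave functions are log-concave~\cite{Pr}, so $-\log P(G>s)$ is convex on $s\ge0$. It vanishes at $s=0$, so its ratio to $s$ is non-decreasing. For a single set this shows that $\rho(A)$ exists. The $O(s^2)$ estimate shows that $\rho=0$ for a surface that splits in two, and that the ratio tends to $\rho(\mathcal F)$ as $s\to0$. Both tail bounds follow from the monotonicity of the ratio. Integrating the second one bounds the mean.
\end{proof}

In particular, the density of $E_v$ at zero energy is
\[
p_v=\sum_{A\ni0,\ |A|=v}\rho(A).
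\]

\begin{lemma}\label{flex}
We have $P(F_e\le s)\le s/\sqrt{2\pi}$. For every $W\ge0$, the surfaces through $e$ whose smaller side has more than $W$ sites have total weight at most $P(|D_e|>W)/\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
The best configurations with $S_iS_j=+1$ and with $S_iS_j=-1$ do not depend on $J_e$. So $D_e$ is independent of $J_e$, and $F_e=2|J_e-J^c|$ with $J^c$ a function of the other couplings~\cite{NS}. Therefore
\[
P(F_e\le s,\ |D_e|>W)\le s\,P(|D_e|>W)/\sqrt{2\pi}.
\]
Up to probability $O(s^2)$, a surface through $e$ of energy at most $s$ is the only such surface, and so is $\partial D_e$. Divide by $s$ and let $s\to0$.
\end{proof}

The next lemma is a sum rule showing that large clusters of nearly zero energy cannot be too rare. It rests on the gauge symmetry behind Refs.~\cite{FH,Ch}, and on a rotation argument known from Gaussian isoperimetry~\cite{KKO}.

\begin{lemma}\label{sum}
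For integers $r\ge1$, $L\ge8r$ and $r\le W\le N/2$,
\begin{equation}\label{sumrule}
\sum_{r<v\le W}p_v\sqrt{\frac{\min(v,r^d)}{r}}\ \ge\ c-Cr^{d-1}P(|D_e|>W).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=(4r,0,\dots,0)$, and let $\Sigma_t$ be the surface of the cube $[-t,t]^d$, with $r\le t<2r$. On $\Sigma_t$ replace $J_e$ by $J_e\cos\phi+J'_e\sin\phi$, where $J'$ is an independent copy of $J$. At $\phi=\pi$ the ground state is $\sigma$ with the cube flipped, so $\sigma_0\sigma_y$ has changed sign. The process is stationary in $\phi$. Hence, for $\epsilon=\pi/n$, the sign changes between $\phi=0$ and $\phi=\epsilon$ with probability at least $1/n$.

Such a change requires a surface $\partial A$ separating $0$ from $y$ whose cost in the new couplings is negative. With $m_t=|\partial A\cap\Sigma_t|$, this cost is
\[
\Delta(A)+2\sqrt{m_t}\,Z\sin\epsilon-2(1-\cos\epsilon)\sum_{e\in\partial A\cap\Sigma_t}K_e ,
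\]
where $Z$ is a standard Gaussian independent of $J$. The last term is smaller than $\epsilon^{3/2}$ except with probability $o(\epsilon)$. By dominated convergence, the cost is negative with probability at most $2\epsilon\rho(A)\sqrt{m_t/2\pi}+o(\epsilon)$. Letting $n\to\infty$ at fixed $L$ gives
\[
\sum_{\partial A\text{ separating }0,\,y}\rho(A)\sqrt{m_t}\ \ge\ \frac1{\sqrt{2\pi}} .
\]

Take $A$ to be the smaller side. Since $\sqrt{m_t}\le m_t$, Lemma~\ref{flex} bounds the terms with $|A|>W$ by $Cr^{d-1}P(|D_e|>W)$. In any other non-zero term, $A$ is a cluster that contains $0$ or $y$ and reaches $\Sigma_t$, so $|A|>r$. The $\Sigma_t$ are disjoint, so $\sum_tm_t\le C\min(|A|,r^d)$. By the Cauchy-Schwarz inequality, the average of $\sqrt{m_t}$ over $t$ is at most $C\sqrt{\min(|A|,r^d)/r}$. Translation invariance now gives (\ref{sumrule}).
\end{proof}

Finally, we explain how clusters will be assembled. A \emph{shape} is a cluster up to translation. For $V$ a power of two with $2V<L$, let $\mathcal S_V$ be the set of shapes with volume in $(V,2V]$. A shape of volume $v$ has $v$ translates containing the origin, so
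\[
\rho(\mathcal S_V)\ge\frac{w(V)}{2V},\qquad\text{where}\quad w(V)=\sum_{V<v\le2V}p_v .
\]
Mark one site in each shape. Given $\mathcal T\subset\mathcal S_V$ and a cube of side $R$, a \emph{search} looks for a translate of a shape in $\mathcal T$ with its marked site in the cube and energy at most $s$. By (\ref{exp}),
\begin{equation}\label{search}
P(\text{the search fails})\le\exp\big(-sR^d\rho(\mathcal T)\big).
\end{equation}

To form a \emph{chain}, mark a leftmost site (least $x_1$) of each shape. Let $z$ be a rightmost site of the previous cluster, or the origin at the start. Search in the cube $z+[R+1,2R]\times[0,R-1]^{d-1}$, and join the cluster found to $z$ by a path of at most $2dR$ sites. The clusters do not touch, so their energies add.

Each site of a path, or any other added site, costs at most $4d\max|J_e|$. If the final cluster has at most $Cv$ sites, only bonds within distance $Cv$ of the origin matter. With probability at least $3/4$ these all satisfy $|J_e|\le C\sqrt{\log v}$. Since later searches depend on earlier ones, we always use a union bound to make every search that could be needed succeed.

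\section{Main Results}

Our main result bounds the growth of the \textsc{mec} energy.

\begin{theorem}\label{main}
Let $a_d=\dfrac{3d-1}{2d(d+1)}$.

(a) If critical droplets are finite, then
\[
\liminf_{v\to\infty}\frac{\log\bar E(v)}{\log v}\le a_d .
\]

(b) If they are not, then $\sup_v\bar E^*(v)<\infty$.

In either case $\liminf_{v\to\infty}\log\bar E^*(v)/\log v\le a_d$.
\end{theorem}

Suppose that the exponents of Ref.~\cite{LBMM} exist. Since $d_f\le d$, case (a) gives
\begin{equation}\label{threehalves}
\theta_f\le d_f\,a_d\le\frac{3d-1}{2d+2}<\frac32 .
\end{equation}
The middle bound equals the Fisher-Huse value $(d-1)/2$ for $d=3$, and is smaller for every $d\ge4$. Case (b) is the behaviour expected in the mean field picture.

The main difficulty is that the volume must be exactly $v$, while the sum rule says nothing about which volumes carry the weight. The following result overcomes it. In its statement and proof, constants may depend on $\epsilon$.

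\begin{proposition}
Let $0<\epsilon<1/2$. Suppose that $V\ge C$, $L\ge CV$ and $w(V)\ge1/V$, and put $R=\lceil(V/w(V))^{1/(d+1)}\rceil$. Then some $v\in(V,CV]$ satisfies $\bar E_L(v)\le4V^{4\epsilon}R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Fix a large $r$. Choose $W$ so that the right side of (\ref{sumrule}) is at least $c/2$ for all large $L$. We have $\min(v,r^d)/r\le v^{(d-1)/d}$, and the sum of $V^{-\epsilon}$ over powers of two $V\ge r/2$ is small. So some power of two $V\in[r/2,W]$ satisfies
\[
w(V)\ge V^{-(d-1)/(2d)-\epsilon}.
\]
Then $R\le2V^{a_d+\epsilon}$, and the Proposition gives $v\in[r/2,CW]$ with $\bar E_L(v)\le8v^{a_d+5\epsilon}$. One such $v$ occurs for infinitely many $L$, so $\bar E(v)$ obeys the same bound. Since $r$ and $\epsilon$ are arbitrary, (a) follows.

(b) There is $\delta>0$ such that $\lim_LP(|D_e|>v)\ge\delta$ for all $v$. The flexibility $F_e$ is at most the cost of flipping one end of $e$. So there is $M$, independent of $L$, with $P(F_e>M)\le\delta/4$. For large $L$, with probability at least $\delta/2$, one of the two ends of $e$ therefore lies in a cluster of more than $v$ sites and energy at most $M$. Thus $P(E_v^*\le M)\ge\delta/4$, and Lemma~\ref{hazard} gives $\bar E^*(v)\le8M/\delta$.

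The last claim follows from $\bar E^*\le\bar E$.
\end{proof}

\begin{proof}[Proof of the Proposition]
We build a chain and hang optional clusters from it. The options will be numerous enough for some choice to give a prescribed total volume.

\emph{Step 1: the shapes.} The width of a shape along an axis is the number of values taken by that coordinate. By the pigeonhole principle and cubic symmetry, there is $\ell\le2V$ with the following property. Let $\mathcal S\subset\mathcal S_V$ consist of the shapes of positive weight whose largest width is attained along $x_1$ and lies in $(\ell/2,\ell]$. Then
\[
\rho(\mathcal S)\ge\frac{c\,w(V)}{V\log V}.
\]
The probability $\nu=\rho/\rho(\mathcal S)$ on $\mathcal S$ is invariant under the mirror $x_1\to-x_1$.

Call $x_2$ the height. In each shape choose a left, a right, a top and a bottom site, which are extremal in $x_1$ or $x_2$. Break ties for the left and right sites by the lexicographic order of $(x_2,\dots,x_d)$, so that the mirror exchanges them. The \emph{slope} is the height of the right site minus that of the left site. The \emph{overhang} is the height of the top site minus the larger of these two heights. The mirror reverses the slope and preserves the overhang. The \emph{type} of a shape is its volume, slope and overhang. There are fewer than $V^4$ types.

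\emph{Step 2: a random list of shapes.} Let $m=\lceil V^\epsilon\rceil$. Consider a list of $k$ blocks, each made of five backbone shapes followed by $m$ spare shapes. The list \emph{wins} for the target $u$ if both of the following hold.
\begin{itemize}
\item[(i)] In each block, the first two backbone shapes have slope $\ge0$, the last two have slope $\le0$, and the third has the largest overhang of the five.
\item[(ii)] One can keep one spare per block so that the $6k$ volumes add up to $u$.
\end{itemize}
Winning depends only on the types. We claim that, for some $k\le C$ and some $u$, a list of independent $\nu$-distributed shapes wins with probability $g\ge cV^{-\epsilon}$.

Let $q_j$ be the largest point probability of a sum of $j$ independent volumes, with $q_0=1$. It is non-increasing in $j$, and $q_j\ge1/(jV)$. Fix an even $k_0\ge4/\epsilon$ and put $k_i=12^ik_0$. The product of the ratios $q_{6k_i}/q_{k_i/2}$ over $0\le i<\lceil2/\epsilon\rceil$ telescopes, and exceeds $V^{-2}$ for large $V$. So one of these $k=k_i$ has $q_{6k}\ge V^{-\epsilon}q_{k/2}$. It follows that
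\begin{equation}\label{spread}
m^{j-k}q_j\le V^\epsilon q_{6k}\qquad(0\le j\le k).
\end{equation}
For $j\ge k/2$ this holds because $q_j\le q_{k/2}$. For $j<k/2$ it holds because $m^{-k/2}\le V^{-2}\le q_{6k}$.

Let $u$ be the most likely sum of $6k$ volumes, and let $X$ count the choices of spares that achieve it. The mean of $X$ is $m^kq_{6k}$. Two choices that differ in $j$ blocks both achieve $u$ with probability at most $q_{6k}q_j$. The second moment inequality and (\ref{spread}) give
\[
P(X>0)\ge\frac{m^kq_{6k}}{\sum_{j=0}^k\binom kj m^jq_j}\ge2^{-k}V^{-\epsilon}.
\]
Permuting the backbone shapes within blocks, and mirroring any of them, preserves both the law of the list and property (ii). One of these $(5!\,2^5)^k$ operations always produces (i). This proves the claim.

\emph{Step 3: removing the independence.} Clusters in the spin glass are not independent, so we use the method of conditional expectations~\cite{ES}. Let $n=k(m+5)$ be the length of the list, and put $\eta=g/(2n)$. Given the types of the first few shapes, call the next shape \emph{allowed} if it lowers the conditional probability of winning by at most $\eta$.

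That probability is at most one, and it equals the $\nu$-average of its next value. Hence the allowed shapes have $\nu$-measure at least $\eta$. After $n$ allowed shapes, the conditional probability is at least $g/2>0$ and is either $0$ or $1$. So every list of allowed shapes wins.

Now consider all searches for an allowed shape, for every possible sequence of earlier types and every cube of side $R$ within distance $CV$ of the origin. Mark the left site for a backbone shape and the bottom site for a spare. There are at most $e^{Cn\log V}$ such searches. By (\ref{search}), they all succeed with probability at least $3/4$ if
\[
s=\frac{C'n\log V}{\eta R^d\rho(\mathcal S)}
\]
with $C'$ large. Since $V/(w(V)R^d)\le R$, we have $s\le CV^{3\epsilon}R\log^2V$.

\emph{Step 4: assembly.} Assume that these searches succeed, and fill in the list in order with allowed shapes. The backbone clusters form a chain, with one modification: for the last two of each block, the height range $[0,R-1]$ of the search cube is replaced by $[-R+1,0]$. The spares of a block are searched for in the cube
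\[
t+[0,R-1]\times[2,R+1]\times[0,R-1]^{d-2},
\]
where $t$ is the top site of the third backbone cluster. Since $R\le V$, everything stays within distance $CV$ of the origin and does not wrap around the lattice. The list wins, so we may keep one spare per block to obtain total volume $u$.

We check that the $6k$ clusters do not touch. By (i), the heights of the successive left and right sites in a block are non-decreasing up to the left site of the third cluster, and non-increasing from its right site onwards. As the third cluster has the largest overhang, no backbone site of the block is higher than $t$. The spare lies at least two units higher.

Along $x_1$, the spare stays within $\ell+R$ of $t$. On each side of the third cluster the block contains two clusters wider than $\ell/2$ and two gaps of at least $R$ columns. So the spare lies within the $x_1$-range of its own block. The ranges of different blocks are separated by empty columns.

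Join each spare to its site $t$ by a path. All the paths together use at most $h=12kdR$ sites. Add neighbouring sites one by one until exactly $h$ have been added. The result is a cluster through the origin of the non-random volume $v=u+h\in(V,CV]$. With probability at least $1/2$ we obtain
\[
E_v\le6ks+Ch\sqrt{\log V}\le V^{4\epsilon}R ,
\]
and Lemma~\ref{hazard} bounds the mean.
\end{proof}

Theorem~\ref{main} concerns infinitely many volumes. For $E^*_v$, a weaker exponent holds at every volume, with no assumption on critical droplets.

\begin{theorem}\label{all}
Let $b_d=(d^2-1)/(d^2+2d-1)$, so that $b_d<(d-1)/d$ and $b_3=4/7$. For $v\ge2$ and $L\ge Cv$,
\[
\bar E_L^*(v)\le Cv^{b_d}\log^2v .
\]
\end{theorem}

\begin{proof}
Use (\ref{sumrule}) with $r=\lceil v^{2b_d/(d-1)}\rceil$ and $W=\lfloor N/2\rfloor$, so that its last term vanishes. If volumes $u\ge v$ supply half of the sum, then $\sum_{u\ge v}p_u\ge cr^{-(d-1)/2}$. In that case (\ref{exp}) gives $\bar E_L^*(v)\le Cv^{b_d}$.

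Otherwise some power of two $V\in[r/2,v)$ has $w(V)\ge c\sqrt{r/V}/\log v$. Take
\[
R=\lceil(V^{3/2}r^{-1/2})^{1/(d+1)}\rceil,\qquad s=CR\log^2v .
\]
By (\ref{search}), with probability at least $3/4$ the searches in $\mathcal S_V$ succeed in all cubes within distance $Cv$ of the origin. A chain of $\lceil v/V\rceil$ clusters has between $v$ and $Cv$ sites. With probability at least $1/2$ it costs at most $Cv(R/V)\log^2v$. Since $V\ge r/2$, we have $vR/V\le Cvr^{-d/(d+1)}\le Cv^{b_d}$. Lemma~\ref{hazard} completes the proof.
\end{proof}

We next examine the distribution of $E_v$ near zero. Sum Lemma~\ref{flex} with $W=0$ over the $dN$ bonds. Each surface bounds at most two clusters, so $\sum_A\rho(A)|\partial A|\le2dN/\sqrt{2\pi}\le dN$. By translation invariance,
\begin{equation}\label{upper}
\sum_{A\ni0}\rho(A)\,\frac{|\partial A|}{|A|}\le d .
\end{equation}
Every cluster satisfies $|\partial A|\ge c|A|^{(d-1)/d}$~\cite{BL}, so $\sum_vp_vv^{-1/d}\le C$. Together with the surface law, this gives
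\[
\sum_v\frac{p_v\bar E_L(v)}{v}\le C .
\]
The product $p_v\bar E_L(v)$ is the density at zero of the rescaled energy $E_v/\bar E_L(v)$. It can exceed a given $\delta>0$ only on a set of volumes with $\sum1/v\le C/\delta$. A hole at zero energy, as seen in Refs.~\cite{LBMM,BY}, is thus forced by the fixed volume in any picture of the spin glass phase. This argument does not determine the width or shape of the hole.

We can also compare \textsc{mec} with compact droplets. The droplet model gives excitations of size $\ell$ through a given site a density $\ell^{-\theta}$ at zero energy. Under this assumption we obtain a bound at every exact volume.

\begin{theorem}\label{droplet}
Suppose that $0\le\theta\le d$, and that $\liminf_Lw(V)\ge cV^{-\theta/d}$ for all powers of two $V$. Then, for all $v\ge2$,
\[
\bar E(v)\le Cv^{\theta'/d}\log^2v,\qquad\theta'=\frac{d+\theta}{d+1}.
\]
\end{theorem}

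\begin{proof}
We may take $v$ large. Let $R=\lceil v^{\theta'/d}\rceil$ and $s=CR\log v$. By (\ref{search}), with probability at least $3/4$ the searches in all $\mathcal S_V$ with $V\le v$ succeed in all cubes within distance $Cv$ of the origin. Reserve $h=\lceil CR\log v\rceil<v/2$ sites for paths.

While the missing volume $u$ is at least $2$, extend the chain by a cluster from $\mathcal S_V$ with $2V\le u<4V$. Each step removes at least a quarter of $u$, so there are $O(\log v)$ steps. Complete the volume to $v$ with neighbouring sites. With probability at least $1/2$ the cost is at most $CR\log^2v$, and Lemma~\ref{hazard} applies.
\end{proof}

Now $\theta'<\theta$ exactly when $\theta>1$. If compact clusters then cost $v^{\theta/d}$, as the model postulates, the \textsc{mec} is cheaper by a power of $v$ and cannot be compact. Numerical estimates give $\theta=1.1(1)$ for $d=6$ and $\theta=1.24(5)$ for $d=7$~\cite{Bo}. So in high dimension the non-compactness advocated in Ref.~\cite{LBMM} follows from the droplet model itself.

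Our last result ties the geometry of a \textsc{mec} to its energy.

\begin{theorem}\label{geom}
Let $z$ be a site at lattice distance $j\ge1$ from the origin. If $x=j\bar E_L(v)\le1/2$, then
\[
P(z\notin A_v)\le2x\log_2(1/x).
\]
Consequently $\bar E_L(v)\ge cv^{-1/d}$ for all $v\le N/2$.
\end{theorem}

\begin{proof}
By Markov's inequality, $P(E_v\le2\bar E_L(v))\ge1/2$. With $s=2\bar E_L(v)\log_2(1/x)$, Lemma~\ref{hazard} then gives $P(E_v>s)\le x$. If $E_v\le s$ and $z\notin A_v$, one of the $j$ bonds of a fixed shortest path to $z$ has $F_e\le s$. By Lemma~\ref{flex} this has probability at most $js/\sqrt{2\pi}$. Adding the two probabilities gives the first claim.

In a cube of at least $2v$ sites containing the origin, some site has $P(z\notin A_v)\ge1/2$. For that site $x\ge1/16$ and $j\le Cv^{1/d}$, which gives the second claim.
\end{proof}

If $\bar E(v)\to0$, the \textsc{mec} therefore fills any fixed ball around the reference spin, with probability tending to one. A random lattice animal behaves differently. Its surface is proportional to its volume~\cite{Ma}, so its reference site lies on the surface with probability bounded away from zero. If \textsc{mec} share this property, Theorem~\ref{geom} gives $\bar E(v)\ge c$, and hence $\theta_f\ge0$. The negative exponent and the animal geometry of Ref.~\cite{LBMM} cannot both be asymptotic. The theorem does leave room for a compact core with a stringy periphery.

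\section{Stability of the Spin Glass Phase}

Ref.~\cite{LBMM} raised the concern that cheap animal-like excitations might destroy spin glass order. For non-interacting excitations of energies $E_n$ containing the origin, the magnetization at temperature $T$ satisfies $|m_0|=\prod_n\tanh(E_n/2T)$~\cite{FH}. At fixed $L$, the disorder average of $-\log|m_0|$ is then
\[
\frac{\pi^2T}{4}\sum_{A\ni0}\rho(A)+o(T).
\]
The stability criterion asks that this sum stay bounded as $L\to\infty$. In Ref.~\cite{LBMM} the sum was estimated by counting one independent excitation per scale, which makes it diverge for $\theta_f\le0$. Correlations and interactions between excitations were proposed as a possible remedy.

Inequality (\ref{upper}) settles the question for animal-like clusters, with no independence assumption. For any $\kappa>0$ and every $L$,
\[
\sum_{A\ni0,\ |\partial A|\ge\kappa|A|}\rho(A)\le\frac d\kappa .
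\]
A divergence can come only from clusters whose ratio of surface to volume tends to zero. This is a statement about the first order in $T$, and does not prove that an ordered phase exists.

\section{Conclusion}

We have obtained rigorous bounds on minimum energy clusters in every dimension $d\ge2$. Unless there are arbitrarily large excitations of bounded energy, their exponent, if it exists, satisfies
\[
-\frac1d\le\frac{\theta_f}{d_f}\le\frac{3d-1}{2d(d+1)} .
\]
In three dimensions the upper bound improves the surface law from $2/3$ to $1/3$. In every dimension it keeps $\theta_f$ below $3/2$. The lower bound becomes zero if the clusters are lattice animals.

We have not determined the sign of $\theta_f$ for $d=3$, and Theorem~\ref{main}(a) holds for infinitely many volumes rather than for all. By Theorem~\ref{droplet}, extending it to all volumes would only require the sum rule (\ref{sumrule}) to hold scale by scale.

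\begin{thebibliography}{99}
\bibitem{MPV} M. M\'ezard, G. Parisi and M. A. Virasoro, \emph{Spin Glass Theory and Beyond} (World Scientific, 1987).
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. Lett. \textbf{56}, 1601 (1986); Phys. Rev. B \textbf{38}, 386 (1988).
\bibitem{LBMM} J. Lamarcq, J.-P. Bouchaud, O. C. Martin and M. M\'ezard, Europhys. Lett. \textbf{58}, 321 (2002).
\bibitem{LBM} J. Lamarcq, J.-P. Bouchaud and O. C. Martin, arXiv:cond-mat/0208100.
\bibitem{BY} L. Berthier and A. P. Young, arXiv:cond-mat/0304576.
\bibitem{KP} F. Krzakala and G. Parisi, arXiv:cond-mat/0304590.
\bibitem{Moore} M. A. Moore, arXiv:cond-mat/0203469.
\bibitem{Ch} S. Chatterjee, arXiv:2301.04112.
\bibitem{NS} C. M. Newman and D. L. Stein, arXiv:cond-mat/0103395; arXiv:2110.11229.
\bibitem{NS26} C. M. Newman and D. L. Stein, arXiv:2510.27507; arXiv:2611.31584.
\bibitem{AL} P. M. Aronow and P. Lopatto, arXiv:2609.09103.
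\bibitem{Pr} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{KKO} G. Kindler, N. Kirshner and R. O'Donnell, Israel J. Math. \textbf{225}, 71 (2018).
\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, J. Combin. Theory A \textbf{14}, 298 (1973).
\bibitem{BL} B. Bollob\'as and I. Leader, Combinatorica \textbf{11}, 299 (1991).
\bibitem{Bo} S. Boettcher, Phys. Rev. Lett. \textbf{95}, 197205 (2005).
\bibitem{Ma} N. Madras, Ann. Comb. \textbf{3}, 357 (1999).
\end{thebibliography}

\end{document}
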